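# A short proof of the surjectivity theorem for one-generator, one-relator extensions of torsion-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widehat G$ be the result of adjoining a generator $t$ and a relator $w$ to a torsion-free group $G$. Cohen and Rourke showed that $G$ cannot map onto $\widehat G$ in the natural way unless $w$ is conjugate to some $gt^{\pm1}$ with $g\in G$. We give a short, self-contained proof, based on an explicit numbering of the letters $t^{\pm1}$ of $w$. It uses neither Klyachko's injectivity theorem, nor his car motions, nor his rewriting of the relator. The injectivity theorem follows from the same argument.

**AMS Classification numbers.** Primary: 20E22, 20F05. Secondary: 57M20.

**Keywords.** Surjectivity problem, torsion-free groups, pictures, equations over groups.

## 1 Introduction

Our purpose is to give an elementary proof of this theorem of Cohen and Rourke [4].

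**Main Theorem.** *Let $G$ be a torsion-free group, let $\langle t\rangle$ be infinite cyclic, and let $w\in G*\langle t\rangle$ have normal closure $\langle\langle w\rangle\rangle$. If the natural homomorphism*
$$q\colon G\longrightarrow \widehat G=(G*\langle t\rangle)/\langle\langle w\rangle\rangle$$
*is surjective, then there is a $g\in G$ such that $w$ is conjugate to $gt$ or to $gt^{-1}$.*

For the applications to simple-homotopy equivalences and $h$-cobordisms, see [4; Corollaries 1 and 2].

### Background

The surjectivity problem goes back to Cohen [3]. The proof in [4] builds on Klyachko's work [10], in the version of Fenn and Rourke [6], and has four ingredients:

1. a rewriting of $w$ into a special shape over a larger coefficient group, at the cost of extra relators, together with a relative freeness lemma for the new coefficients;
2. Klyachko's injectivity theorem, which is needed to make a diagram connected;
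3. the crash theorem for traffic flows with stops on the sphere;
4. a timetable for the cars, with a separate one for the outer cell.

Forester and Rourke [7] developed these methods further. Klyachko [11] obtained the Main Theorem again as a consequence of a stronger theorem on simple groups, also by rewriting and motions. Chen [1] reproved the injectivity theorem with linear programming duality in place of cars, but he too enlarges the coefficient group. Injectivity for exponent sum $\pm1$ has recently been proved for all groups, by operator-algebraic methods [13]. The Main Theorem, in contrast, fails for groups with torsion (see Section 5).

The proof below needs none of the four ingredients. From topology it takes only standard facts about the fundamental group, transversality to a point, and the Jordan–Schoenflies theorem. We draw a picture over the original relator, direct its arcs, and read the boundary of an innermost directed cycle.

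That outline is borrowed. Reduced pictures and their dual diagrams are standard [6, 9]. Consistently directed regions were applied to equations over groups by Stallings [15], and pictures with directed arcs were used by Duncan and Howie [5]. The closest argument to ours is that of González, Mittal and Wood [8; Section 2], who prove a Freiheitssatz for left-orderable groups in just this way. They direct the arcs by the relative stackings of Chen and Lodha [2], which descend from the stackings of Louder and Wilton [12]. The region that we end up with resembles a Scharlemann cycle [14].

A relative stacking comes from an action on the line, and a torsion-free group need not have a suitable one. Our contribution is the ranking of Section 3, which we have not seen elsewhere. It directs the arcs using only the signs of the letters of $w$.

We begin with the usual normalisation, as in [4]. Let $\operatorname{ex}\colon G*\langle t\rangle\to\mathbb Z$ be the homomorphism which kills $G$ and sends $t$ to $1$.

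**Lemma 1.** *If $q$ is surjective then $gt\in\langle\langle w\rangle\rangle$ for some $g\in G$, and one of $w$, $w^{-1}$ is conjugate to a word*
$$t^{\varepsilon_1}g_1\,t^{\varepsilon_2}g_2\cdots t^{\varepsilon_n}g_n,\qquad g_i\in G,\quad \varepsilon_i=\pm1,\quad \sum_i\varepsilon_i=1, \tag{1}$$
*in which $g_i\ne1$ whenever $\varepsilon_{i+1}=-\varepsilon_i$ (indices modulo $n$).*

**Proof.** Choose $g$ so that $q(g^{-1})$ is the image of $t$. Then $gt\in\langle\langle w\rangle\rangle$, so $\operatorname{ex}(w)$ divides $\operatorname{ex}(gt)=1$. Hence $w$ or $w^{-1}$ has a conjugate of the form (1). Take one with $n$ least. It satisfies the last condition, for otherwise two letters would cancel after a cyclic permutation. ∎

### Outline of the paper

Section 2 proves the two standard facts about pictures that we need. Section 3 defines the ranking and establishes its key property, and Section 4 deduces the Main Theorem. Section 5, which is not needed for the Main Theorem, extends the argument to Klyachko's theorem and to positive words.

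## 2 Two lemmas on pictures

**Working hypotheses.** *The group $G$ is torsion-free, and $w$ is a word (1) as in Lemma 1, with $n\ge2$.*

Let $L$ be a connected CW complex with fundamental group $G$. Put $X=L\vee S^1$, where the circle represents $t$, and fix a point $p\in S^1$ other than the wedge point. A *standard loop* for a word follows a loop in $L$ for each coefficient, and runs once round $S^1$, forwards or backwards, for each letter $t^{\pm1}$. It crosses $p$ once for each such letter.

Fix a standard loop $\omega\colon\mathbb R/n\mathbb Z\to X$ for $w$, parametrised so that the crossing which belongs to $t^{\varepsilon_i}$ occurs at time $i$. The crossings cut $\omega$ into loops
$$c_i=\omega|_{[i,i+1]},\qquad i\in\mathbb Z/n,$$
based at $p$. Identify $\pi_1(X,p)$ with $G*\langle t\rangle$ along the initial segment of $t$. Then $c_i$ represents
$$tg_i,\qquad g_it^{-1},\qquad tg_it^{-1}\qquad\text{or}\qquad g_i$$
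according as $(\varepsilon_i,\varepsilon_{i+1})$ is $(1,1)$, $(-1,-1)$, $(1,-1)$ or $(-1,1)$. In every case $\operatorname{ex}(c_i)=(\varepsilon_i+\varepsilon_{i+1})/2$. In the first two cases this is non-zero, and in the last two $g_i$ is a non-trivial element of a torsion-free group. Therefore
$$\text{each } c_i \text{ has infinite order,}\qquad\text{and}\qquad \sum_i\operatorname{ex}(c_i)=1. \tag{2}$$

**Picture lemma.** *Let $x$ be a word representing a non-trivial element of $\langle\langle w\rangle\rangle$. Then there are a round disc $D$, disjoint round discs $D_1,\dots,D_m$ in its interior with $m\ge1$, and a map*
$$f\colon P=D\setminus\textstyle\bigcup_j\operatorname{int}D_j\longrightarrow X$$
*with the following properties.*

(a) *The restriction of $f$ to $\partial D$ is a standard loop for $x$.*

(b) *Each $\partial D_j$ is parametrised by $\mathbb R/n\mathbb Z$, clockwise or anticlockwise, so that $f$ restricts to $\omega$ on it.*

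(c) *The set $f^{-1}(p)$ is a compact, properly embedded $1$-manifold in $P$.*

(d) *No arc of $f^{-1}(p)$ joins two points of $\bigcup_j\partial D_j$ with the same parameter.*

**Proof.** An expression for $x$ as a product of $m$ conjugates of $w^{\pm1}$ gives a map satisfying (a) and (b). Among all such maps choose one with $m$ least. Since $x\ne1$, we have $m\geq 1$. A homotopy relative to $\partial P$ makes $f$ transverse to $p$, and this gives (c).

Suppose that an arc $a$ joins two points with parameter $i$. They lie on different circles, $\partial D_j$ and $\partial D_k$. The two sides of $a$ map to the two sides of $p$, and both circles cross $p$ in the direction $\varepsilon_i$ at time $i$. So the two circles pass the ends of $a$ heading towards the same side of $a$. It follows that one is parametrised clockwise and the other anticlockwise.

Let $N$ be a thin disc neighbourhood of $D_j\cup a\cup D_k$. Since $f$ is constant on $a$, the loop $f|_{\partial N}$ is freely homotopic to $\omega$, started at time $i$, followed by its reverse. It is therefore null-homotopic, and $f|_{P\setminus \operatorname{int}N}$ extends over $N$. This lowers $m$ by two, a contradiction. ∎

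We call the discs $D_j$ *holes* and the points of $f^{-1}(p)\cap\partial P$ *marked points*. From now on *arc* means an arc component of $f^{-1}(p)$; the closed components play no part. Each marked point is the end of exactly one arc.

A marked point on a hole has a *label* in $\mathbb Z/n$, namely its parameter. The marked points divide the boundary of each hole into $n$ segments, called *corners*. The corner running from label $i$ to label $i+1$ is mapped to $c_i$.

In the next lemma graphs may be disconnected and may have loops and multiple edges. Cycles are simple closed curves, and *inside* means strictly inside. Compare [15] and [8; Section 2].

**Innermost cycle lemma.** *Let $C_0$ be a directed cycle in a finite directed plane graph $\Gamma$. Suppose that every vertex inside $C_0$ has an incoming edge and an outgoing edge. Then the closed disc bounded by $C_0$ contains a directed cycle with no point of $\Gamma$ inside it.*

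**Proof.** Among the directed cycles in that disc choose one, $C$, whose closed disc $\Delta$ is minimal under inclusion. Then $C$ is the only directed cycle in $\Delta$.

If $\Gamma$ meets the interior of $\Delta$, then some edge does. Prolong this edge forwards and backwards to a directed walk, stopping at either end only on reaching $C$. If a vertex is repeated, we have a second directed cycle in $\Delta$. If not, we have a directed path across $\Delta$ between two distinct vertices of $C$. Together with one of the two paths in $C$ between those vertices, it again forms a second directed cycle. Both cases are impossible. ∎

## 3 The ranking theorem

Define the *rank* $r(i)\in\mathbb Z$ of a label $i\in\mathbb Z/n$ by
$$r(0)=0,\qquad r(i+1)=r(i)+1-n\operatorname{ex}(c_i). \tag{3}$$
By (2) the $n$ increments add up to $n-n=0$, so $r$ is well defined on $\mathbb Z/n$. Clearly
$$r(i)\equiv i\pmod n. \tag{4}$$
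In particular, different labels have different ranks. The rank of a marked point on a hole is the rank of its label.

Fix a picture as in the picture lemma. An *ascending circuit* is a closed path $a_1\gamma_1\cdots a_k\gamma_k$ in $P$, with $k\ge1$, of the following kind. Each $a_s$ is an arc with both ends on holes, traversed from its end of lower rank to its end of higher rank. Each $\gamma_s$ is a corner, traversed in either direction.

**Ranking Theorem.** *Under the working hypotheses, the image under $f$ of an ascending circuit is never null-homotopic in $X$.*

**Proof.** Let $a_s$ raise the rank by the integer $d_s\ge1$. Put $\delta_s=1$ if $\gamma_s$ follows the parametrisation of its hole, and $\delta_s=-1$ otherwise. Then $\gamma_s$ is mapped to $c_{i_s}^{\delta_s}$ for some $i_s$, and by (3) it changes the rank by $\delta_s-n\operatorname{ex}(c_{i_s}^{\delta_s})$.

Arcs are mapped to $p$, so the image of the circuit is $u=c_{i_1}^{\delta_1}\cdots c_{i_k}^{\delta_k}$. The total change of rank round the circuit is zero, which says that
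$$\sum_{s=1}^k(d_s+\delta_s)=n\operatorname{ex}(u).$$

Suppose that $u=1$. Every term on the left is non-negative, so $d_s=1$ and $\delta_s=-1$ for all $s$. By (4), each arc then increases the label by one, and the following corner decreases it by one. Thus there is a single label $i$ such that every arc runs from $i$ to $i+1$ and every corner runs back from $i+1$ to $i$. Hence $1=u=c_i^{-k}$, contrary to (2). ∎

## 4 Proof of the main theorem

Suppose that $q$ is surjective. Conjugating or inverting $w$ affects neither the hypothesis nor the conclusion. By Lemma 1 we may therefore assume that $w$ is a word (1) as in that lemma, and that $gt\in\langle\langle w\rangle\rangle$. If $n=1$ then $w$ is conjugate to $g_1t$, as required. We assume that $n\ge2$ and derive a contradiction.

Apply the picture lemma to $x=gt$. There is just one marked point $v$ on $\partial D$. Give it the rank $\rho=\min r+\frac12$. Since $n\ge2$, we have $\min r<\rho<\max r$.

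Form a plane graph $\Gamma$ whose vertices are $v$ and the centres of the holes. Its edges are $\partial D$, which is a loop at $v$, and the arcs, prolonged radially to the centres of the holes that they meet. Direct $\partial D$ so that it reads $x$. By (d) and (4) the two ends of any arc have different ranks, and we direct the arc from the lower to the higher.

At every hole, the arc at the marked point of least rank is outgoing and the arc at the marked point of greatest rank is incoming. So the innermost cycle lemma, with $C_0=\partial D$, gives a directed cycle $C$ bounding a disc $\Delta\subset D$ whose interior misses $\Gamma$. We have $C\ne\partial D$, because there is at least one hole. Only one arc ends at $v$, so $C$ does not pass through $v$.

A hole whose centre is not on $C$ is disjoint from $\Delta$. A hole whose centre is on $C$ meets $\Delta$ in a sector. No edge enters the interior of this sector, so its curved side is a single corner. Cutting these sectors off $\Delta$ leaves a disc in $P$ bounded by an ascending circuit. The restriction of $f$ to that disc is a null-homotopy, which contradicts the Ranking Theorem. ∎

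## 5 Positive words and a question

Torsion-freeness entered only through (2), and the shape of the word $gt$ mattered very little. A few more lines give a stronger statement.

**Extension of the Main Theorem.** *Let $G$ be any group, and let $w$ be a word (1) with $n\ge2$ in which $g_i$ has infinite order whenever $\varepsilon_{i+1}=-\varepsilon_i$. Then $\langle\langle w\rangle\rangle$ contains no non-trivial element of the form*
$$x=h_0\,t\,h_1\,t\cdots t\,h_e,\qquad h_j\in G,\quad e\ge0.$$

**Proof.** Statement (2) still holds, and hence so do the results of Sections 2 and 3. Suppose that such an $x$ lies in $\langle\langle w\rangle\rangle$, and take a picture for it. If $e=0$, let $v$ be any point of $\partial D$ and repeat the argument of Section 4.

If $e\ge1$, make all $e$ marked points of $\partial D$ into vertices of rank $\rho$. Direct the edges as before, choosing any direction for an arc with both ends on $\partial D$. Take an innermost directed cycle $C$ and cut off the sectors. The result is a disc in $P$ whose boundary consists of some arcs, $k$ corners and $l$ edges of $\partial D$.

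Each of these $l$ edges preserves rank and is mapped to a loop of exponent sum $1$. The whole boundary is mapped to a null-homotopic loop, so the corners have total exponent sum $-l$. By (3), the total change of rank along the corners is at least $-k+nl$. The arcs have $2k$ ends on holes, and each arc raises the rank by at least $\frac12$ for each such end that it has. Adding up gives
$$0\ge(-k+nl)+k,$$
so $l=0$. Only one arc ends at each vertex of $\partial D$, so $C$ misses $\partial D$. The disc is thus bounded by an ascending circuit, which is impossible. ∎

For torsion-free $G$, the case $e=0$ is Klyachko's theorem [10] that $q$ is injective when $\operatorname{ex}(w)=\pm1$; for $n=1$ that theorem is obvious. The case $e\ge1$ is the part of the extension in [4; Section 6] which concerns relators of exponent sum one.

Some hypothesis on torsion is necessary, as a familiar presentation of the trivial group shows. Take $G=\langle g\mid g^2\rangle$, put $y=gtg$, and let
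$$w=y^{-1}tyt^{-2}=gt^{-1}gtgtgt^{-2}.$$
In $\widehat G$ we have $t=t^{-1}y^{-1}ty$. Conjugating by $g$ gives $y=y^{-1}t^{-1}yt=t^{-1}$, and then $t=1$. So $q$ is surjective, although $w$ is cyclically reduced and has five letters $t^{\pm1}$.

The extension in [4] is stated for all the amenable $t$-shapes of [6]. Our argument does not reach those with exponent sum other than $\pm1$, because the recurrence (3) closes up only when $\operatorname{ex}(w)=1$.

**Question.** Can the remaining amenable $t$-shapes also be treated by an explicit rule for directing the arcs of a picture?
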